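\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb,amsmath,url,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\def\BC{\mathbb C}
\def\cA{\mathcal A}
\def\cF{\mathcal F}
\def\ve{\varepsilon}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Classical limit and Frobenius homomorphism]{On the classical limit and the Frobenius homomorphism for stated $SL(n)$-skein modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Skein theory, $SL(n)$, Classical limit, Frobenius homomorphism}

\begin{abstract}
We give one short proof of two theorems of Wang on the stated $SL(n)$-skein module $S_n(M,N,v)$ of a marked three manifold. The first describes the classical limit $S_n(M,N,1)$ by representations of the fundamental groupoid. The second provides the Frobenius homomorphism $S_n(M,N,1)\to S_n(M,N,v)$ when $v$ is a root of unity of order $m$ coprime with $2n$.

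The main point is that $m$ parallel copies of a stated arc can be cut at a marking by the same rule as a single arc at $v=1$. This follows directly from the defining relations, and it replaces the splitting maps and ideal triangulations used in earlier proofs. The classical limit is the case $m=1$.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Throughout, the ground field is $\BC$, $n$ is a positive integer, and $v=q^{\frac1{2n}}$ is a nonzero complex number. The nilradical of a commutative algebra is written $\sqrt0$.

A {\bf marked three manifold} $(M,N)$ consists of a smooth oriented three manifold $M$ and a possibly empty union $N$ of oriented open intervals in $\partial M$, the markings, whose closures are disjoint. It is {\bf essentially marked} if every component of $M$ meets $N$. Its stated $SL(n)$-skein module $S_n(M,N,v)$ was introduced by L\^e and Sikora \cite{LS}.

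Without markings, the classical limit of a skein module was related to the character variety by Bullock \cite{Bu} and Przytycki--Sikora \cite{PS} for $n=2$, and by Sikora \cite{S1,S2} for all $n$. With markings and $n=2$, see \cite{CL,KQ} for surfaces and \cite{KM} for three manifolds. Wang proved the general statement. In it, $R_n(M,N)$ is the coordinate ring of the set of representations of the groupoid $\pi_1(M,N)$, and $\Gamma_n(M)$ is the universal representation algebra of $\pi_1(M)$; see Subsection \ref{ss.rep}.

\begin{theorem}[\cite{W,W2}]\label{t.classical}
For every marked three manifold $(M,N)$, disjoint union makes $S_n(M,N,1)$ a commutative algebra, and there is a surjective algebra homomorphism $\Phi:S_n(M,N,1)\to R_n(M,N)$ with kernel $\sqrt0$. If $M$ is connected and $N$ has $\sharp N\geq1$ components, then
$$S_n(M,N,1)\simeq\Gamma_n(M)\otimes O(SL_n)^{\otimes(\sharp N-1)}.$$
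\end{theorem}

At a root of unity the classical limit reappears through the Frobenius homomorphism. For $n=2$ this map was found by Bonahon and Wong \cite{BW} and extended to the stated setting in \cite{KQ,BL}. Higgins treated surfaces for $n=3$ \cite{H}, and Wang treated all $n$. Call a disjoint union $l$ of stated framed oriented arcs an {\bf arc system}. Let $l^{(m)}$ be the result of replacing each arc by $m$ copies, parallel in the framing direction.

\begin{theorem}[\cite{W}]\label{t.frob}
Suppose $(M,N)$ is essentially marked and $v$ is a root of unity of order $m$ with $\gcd(m,2n)=1$. There is exactly one linear map $\cF:S_n(M,N,1)\to S_n(M,N,v)$ with $\cF(l)=l^{(m)}$ for all arc systems $l$.
\end{theorem}

We prove the two theorems together. In Section \ref{s.eval} we contract a web as a network of tensors. This gives a map $\Psi$ from $S_n(M,N,1)$ to the universal representation algebra $\cA$ of the groupoid. In Sections \ref{s.cable} and \ref{s.main} we show that $\cA$ acts on $S_n(M,N,v)$ by adding $m$ parallel copies of arcs. Acting on the empty web gives $\cF$, and for $m=1$ it gives the inverse of $\Psi$.

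The operators that add parallel copies, and the plan of checking the relations of $\cA$ on them, are due to Wang \cite{W}. What we change is the way these relations are obtained.
\begin{itemize}
\item In \cite{W}, the rule for cutting parallel copies comes from the splitting map and a coaction of $O_q(SL_n)$. Here it is a single $q$-multinomial sum (Lemma \ref{l.cut}).
\item In \cite{W}, self-crossings are handled with the injectivity of the splitting map for surfaces. Here we cut the arc in two, after which the crossing is between different arcs.
\item In \cite{W}, endpoints of opposite directions are exchanged by a computation with $n$-valent vertices. Here this case follows from that of equal directions by cutting once.
\item The classical limit needs no separate construction of an inverse, no comparison of the ways to remove vertices, and no induction on the number of markings.
\end{itemize}
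A second proof of Theorem \ref{t.frob} was given by Kim, L\^e and Wang \cite{KLW}. It is based on cutting surfaces into ideal triangles and on arguments from \cite{LS,LY}. It also covers the roots of unity excluded above, which we do not consider.

Several other ingredients are borrowed. The evaluation of $n$-valent graphs by tensors is Sikora's \cite{S1,S2}, and the use of twisted representations follows \cite{CL,W}. Lemma \ref{l.sym} and Step 1 of Lemma \ref{l.transp} are versions of computations in \cite{W}. The vanishing of $q$-multinomial coefficients is the usual source of quantum Frobenius maps \cite{PW,BL}. Lemma \ref{l.det} is due to Parshall and J.-P.~Wang \cite{PW}; we include a proof.

For essentially marked manifolds, the only skein-theoretic result quoted in the proof is that stated arcs in a bigon satisfy the relations of $O_q(SL_n)$. For a component without markings, Theorem \ref{t.classical} reduces to Sikora's earlier theorem, which we quote just as \cite{W} does. Section \ref{s.cons} derives the properties of $\cF$ that lead to the Unicity Theorem. The results of \cite{W} on the kernel of the splitting map and on circular markings are not revisited.

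\section{Preliminary}

This section fixes the definition of the skein module and the notation for quantum matrices.

\subsection{Stated $SL(n)$-skein module}

We follow \cite{LS}. An {\bf $n$-web} is a framed directed finite graph properly embedded in $M$, with closed loops allowed. Each interior vertex is an $n$-valent sink or source, whose legs lie in a disk transverse to the framing and are cyclically ordered counterclockwise. The other vertices are $1$-valent endpoints on $N$, where the framing is the direction of $N$. A web is {\bf stated} if each endpoint has a state in $\{1,\dots,n\}$. An {\bf arc} is a web consisting of one edge with both endpoints on $N$. We write $\alpha_{ij}$ for the arc $\alpha$ with terminal state $i$ and initial state $j$.

In local diagrams the framing points to the reader, and we use compass directions on the page. The boundary of $M$ is a {\bf wall} on the east side. The endpoints drawn on the wall are consecutive on a marking, which points to the reader, and their heights increase from north to south. We write $w[i_1,\dots,i_r]$ for the web $w$ with these endpoints stated $i_1,\dots,i_r$ from north to south. The symbol $j^r$ stands for $r$ consecutive states $j$. Put
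\begin{gather*}
\bar i=n+1-i,\qquad \ve_i=(-1)^{n-i},\qquad d_n=(-1)^{n-1}=\ve_i\ve_{\bar i},\\
c_i=(-q)^{n-i}q^{\frac{n-1}{2n}},\qquad t=d_nq^{\frac{n^2-1}{n}},\qquad a=q^{\frac{n+1-2n^2}{4}}.
\end{gather*}

The space $S_n(M,N,v)$ is spanned by isotopy classes of stated $n$-webs, subject to the following local relations. Here $\sigma$ runs over the permutations of $\{1,\dots,n\}$, and $\ell(\sigma)$ is its length.
\begin{itemize}
\item[(R1)] $q^{\frac1n}L_+-q^{-\frac1n}L_-=(q-q^{-1})L_0$, where $L_\pm$ are the two crossings and $L_0$ is their oriented smoothing.
\item[(R2)] A positive kink can be replaced by the factor $t$.
\item[(R3)] A trivial loop equals $d_n(q^{n-1}+q^{n-3}+\dots+q^{1-n})$.
\item[(R4)] A sink with legs to the west, beside a source with legs to the east, equals $(-q)^{\binom n2}\sum_\sigma(-q^{\frac{1-n}n})^{\ell(\sigma)}\sigma_+$. Here $\sigma_+$ is the minimal positive braid of $\sigma$.
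\item[(R5)] A vertex beside the wall, with legs to the west, equals
$$a\sum_\sigma(-q)^{\ell(\sigma)}w[\sigma(n),\dots,\sigma(1)].$$
In $w$ the vertex is deleted and its legs run to the wall.
\item[(R6)] A trivial arc returning to the wall, with states $[i,j]$, equals $\delta_{i,\bar j}\,c_i$.
\item[(R7)] A strand making a U-turn beside the wall equals $\sum_kc_{\bar k}^{-1}w[k,\bar k]$. In $w$ the U-turn is cut and both halves run to the wall.
\item[(R8)] Let two neighbouring strands of $w$ both enter or both leave the wall, and let $T^{\eta}w$ be obtained by inserting a crossing of sign $\eta$ between them at the wall. Then, for $\eta=1$,
\end{itemize}
\begin{equation}\label{e.T}
(T^\eta w)[i,j]=q^{-\frac\eta n}\Big(q^{\eta\delta_{i,j}}\,w[j,i]+\delta_{\eta j<\eta i}\,(q^\eta-q^{-\eta})\,w[i,j]\Big).
\end{equation}
By (R1), equation \eqref{e.T} also holds for $\eta=-1$.

If $(M,N)$ is essentially marked, any point of a web can be dragged to the wall. Then (R5) removes the vertices and (R7) opens the loops, so \emph{arc systems span $S_n(M,N,v)$}.

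\subsection{Bigon and $O_q(SL_n)$}\label{ss.bigon}

The algebra $O_q(M_r)$ has generators $u_{ij}$, $1\le i,j\le r$. Its relations are $u_{ik}u_{il}=qu_{il}u_{ik}$ and $u_{ki}u_{li}=qu_{li}u_{ki}$ for $k<l$, together with $u_{il}u_{jk}=u_{jk}u_{il}$ and $u_{ik}u_{jl}-u_{jl}u_{ik}=(q-q^{-1})u_{il}u_{jk}$ for $i<j$, $k<l$. The element
$${\det}_q(u)=\sum_\sigma(-q)^{\ell(\sigma)}u_{1\sigma(1)}\cdots u_{r\sigma(r)}$$
is central. Inverting it embeds $O_q(M_r)$ in the Hopf algebra $O_q(GL_r)$, where
$$\Delta(u_{ij})=\sum_ku_{ik}\otimes u_{kj},\qquad \epsilon(u_{ij})=\delta_{i,j},\qquad S(u_{ij})=(-q)^{i-j}\,\frac{{\det}_q(u^{ji})}{{\det}_q(u)},$$
and $u^{ji}$ is $u$ without row $j$ and column $i$ \cite[Chapter 9]{KS}. Set $O_q(SL_n)=O_q(M_n)/({\det}_q(u)-1)$.

A tubular neighbourhood of an arc $\alpha$ is a thickened bigon. Its skein module is an algebra under stacking in the framing direction, and $u_{ij}\mapsto\alpha_{ij}$ defines an algebra homomorphism from $O_q(SL_n)$ to it \cite[Section 6]{LS}. In particular $u_{ij}^m\mapsto\alpha_{ij}^{(m)}$. This homomorphism is an isomorphism, but before Section \ref{s.cons} we use only its existence.

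\section{From $S_n(M,N,1)$ to the universal representation algebra}\label{s.eval}

The goal of this section is to define the algebra $\cA$ and the map $\Psi$.

\subsection{Twisted representations and the coordinate ring}\label{ss.rep}

The {\bf universal representation algebra} of a groupoid is the commutative algebra generated by the entries of $n\times n$ matrices $X_\gamma$, one for each morphism $\gamma$, subject to
$$X_{\beta\gamma}=X_\beta X_\gamma,\qquad \det X_\gamma=1.$$
Here $\beta\gamma$ means first $\gamma$, then $\beta$. The matrix of an identity morphism is an invertible idempotent, so it equals $I$.

Let $\pi_1(M,N)$ be the groupoid of homotopy classes of paths with ends in $N$, whose objects are the markings. Suppose $M$ is connected. Then $\Gamma_n(M)$ is the universal representation algebra of $\pi_1(M)$. If $N\ne\emptyset$, then $R_n(M,N)$ is the algebra of functions on $\Hom(\pi_1(M,N),SL_n(\BC))$ generated by matrix entries. If $N=\emptyset$, it is the algebra of functions on $\Hom(\pi_1(M),SL_n(\BC))$ generated by traces. For disconnected $M$ one takes tensor products.

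For the rest of this section $(M,N)$ is essentially marked. Choose a metric, and let $UM$ be the bundle of positive orthonormal frames. Let $\vartheta$ denote the nontrivial loop in a fibre $SO(3)$. It has order two in the fundamental group of $UM$, because $M$ is parallelizable. Lift $N$ to $\tilde N\subset UM$ by taking the direction of $N$ as first vector and the inward normal as third vector. In diagrams, the second vector then points north. Put $\Pi=\pi_1(UM,\tilde N)$.

\begin{definition}
$\cA$ is the universal representation algebra of $\Pi$ modulo the relations $X_\vartheta=d_nI$.
\end{definition}

Choose a relative spin structure, that is, a homomorphism $h:\Pi\to\mathbb Z_2$ with $h(\vartheta)=1$. The matrix $d_n^{h(\gamma)}X_\gamma$ has determinant $1$ and depends only on the image of $\gamma$ in $\pi_1(M,N)=\Pi/\vartheta$. This identifies $\cA$ with the universal representation algebra of $\pi_1(M,N)$. If $M$ is connected, a representation of this groupoid is the same as a representation of the loops at one marking, together with arbitrary values on one path to each other marking. Hence
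\begin{equation}\label{e.A}
\cA\simeq\Gamma_n(M)\otimes O(SL_n)^{\otimes(\sharp N-1)}.
\end{equation}

\subsection{Evaluating webs}

An edge $x$ of a web lifts to a path $\tilde x$ in $UM$, with the framing as first vector and the velocity as second vector. At an endpoint we bend the edge by a quarter turn so that its velocity points north. The lift then ends on $\tilde N$. At a vertex we choose a linear order inducing the cyclic order, and fold the legs together, in this counterclockwise order, until they are tangent. Their lifts then share an end.

Join every point of $UM$ to $\tilde N$ by an auxiliary path, constant for points of $\tilde N$. This defines $X_\gamma\in SL_n(\cA)$ for all paths $\gamma$ in $UM$, compatibly with homotopy and composition. Let $e_1,\dots,e_n$ be the standard basis of $\cA^n$. For a stated web $l$, let $\Psi(l)\in\cA$ be the contraction of the following tensors:
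\begin{itemize}
\item $X_{\tilde x}$ on each edge $x$, and its trace if $x$ is a closed loop;
\item the Levi-Civita symbol at each vertex, with the legs in the chosen order;
\item the vector $e_{\bar j}$ at an initial endpoint with state $j$, and the covector $\ve_ie_i^*$ at a terminal endpoint with state $i$.
\end{itemize}
In particular,
\begin{equation}\label{e.Psi}
\Psi(\alpha_{ij})=\ve_i\,(X_{\tilde\alpha})_{i\bar j},\qquad \Psi(l\cup l')=\Psi(l)\Psi(l').
\end{equation}

\begin{proposition}\label{p.Psi}
$\Psi$ induces a linear map $S_n(M,N,1)\to\cA$.
\end{proposition}

\begin{proof}
An isotopy, or a change of auxiliary paths, multiplies the $n$ legs at each vertex by a common matrix of determinant $1$. So it preserves $\Psi(l)$. A cyclic shift of the order at a vertex multiplies the Levi-Civita symbol by $d_n$. It also gives one leg a full turn relative to the others, which contributes a second factor $d_n$. Thus $\Psi$ is defined on isotopy classes.

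In the region of a relation, consider the frames whose first vector points to the reader and whose second vector does not point south. They form a contractible set, so we can choose the auxiliary paths to make $X_\gamma=I$ for all paths in it. A strand of the diagram then carries the identity matrix, times $d_n$ for each passage of its velocity through south.

At $v=1$ we have $c_i=\ve_i$, $t=d_n$ and $a=1$. Relations (R1) and (R8) say that a crossing merely permutes two tensor factors. Relations (R2) and (R3) say that a kink carries $d_nI$ and that a trivial loop gives its trace. All four hold.

Put $\kappa=(-1)^{\binom n2}$, which is both $\prod_i\ve_i$ and the sign of $i\mapsto\bar i$. Counterclockwise order runs from north to south for legs to the west, and from south to north for legs to the east. So the left side of (R4) is $\kappa$ times the product of two Levi-Civita symbols read in the same order. This is $\kappa\sum_\sigma\sgn(\sigma)\sigma$, as required. The right side of (R5) is
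$$\kappa\sum_\sigma\sgn(\sigma)\,e^*_{\sigma(n)}\otimes\dots\otimes e^*_{\sigma(1)}\qquad\text{or}\qquad\sum_\sigma\sgn(\sigma)\,e_{\overline{\sigma(n)}}\otimes\dots\otimes e_{\overline{\sigma(1)}}$$
for a sink or a source respectively. Each is the Levi-Civita symbol.

Finally, suppose the strand in (R6) or (R7) heads north where it turns. The arc in (R6) gives $\ve_ie_i^*(e_{\bar j})=\delta_{i,\bar j}\,\ve_i$, and (R7) reads $I=\sum_k\ve_{\bar k}^2\,e_{\bar k}\otimes e_{\bar k}^*$. If it heads south, the arc gives $d_n\ve_je_j^*(e_{\bar i})=\delta_{i,\bar j}\,\ve_i$, and (R7) reads $d_nI=\sum_k\ve_{\bar k}\ve_k\,e_k\otimes e_k^*$.
\end{proof}

\section{On parallel copies of a stated arc}\label{s.cable}

We now show that $m$ parallel copies of an arc behave like a single arc at $v=1$.

{\bf Conventions:} From here on $v$ is a root of unity of order $m$ with $\gcd(m,2n)=1$. The case $m=1$ is allowed. Thus $q^{\frac mn}=q^m=1$, $c_i^m=\ve_i$, $t^m=d_n$, and $q^2$ has order $m$.

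For a word $J=(j_1,\dots,j_m)$ of states, let $\inv J$ be the number of pairs $r<s$ with $j_r>j_s$, and let $J^\uparrow$ be its nondecreasing rearrangement. Suppose the state $k$ occurs $m_k$ times in a nondecreasing word $K$. MacMahon's formula \cite[Proposition 1.7.1]{St} is the polynomial identity
$$\sum_{J^\uparrow=K}z^{\inv J}=\frac{(z)_m}{(z)_{m_1}\cdots(z)_{m_n}},\qquad (z)_r=(1-z)(1-z^2)\cdots(1-z^r).$$
Therefore
\begin{equation}\label{e.Mac}
\sum_{J^\uparrow=K}q^{\pm2\inv J}=0\qquad\text{unless $K$ is constant.}
\end{equation}

\subsection{Cutting a cable}

A {\bf cable} consists of $m$ parallel copies of an arc, with arbitrary states. An end of a cable is {\bf pure} if its $m$ states are equal. In the next three lemmas the web may have any other components.

\begin{lemma}\label{l.sym}
Suppose the web $w$ contains a cable with a pure end.

(a) Inserting a half twist braid in the cable does not change $w$. Adding a kink to the underlying arc multiplies $w$ by $d_n$.

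(b) At the other end of the cable, $w[J]=q^{\inv J}w[J^\uparrow]$.
\end{lemma}

\begin{proof}
A positive crossing between neighbouring strands slides along the cable to the pure end. There \eqref{e.T} replaces it by the scalar $\lambda=q^{1-\frac1n}=v^{2n-2}$. Likewise a negative crossing gives $\lambda^{-1}$.

(a) A half twist gives $\lambda^{\pm m(m-1)/2}=1$. A kink in the arc amounts to a full twist and a kink in each strand, so it gives $t^{\pm m}=d_n$.

(b) For neighbouring states $i<j$, equation \eqref{e.T} gives $\lambda w[i,j]=q^{-\frac1n}w[j,i]$. That is, $w[j,i]=q\,w[i,j]$.
\end{proof}

\begin{lemma}\label{l.cut}
Suppose a cable with two pure ends makes a U-turn beside the wall. Then the web equals $\sum_k\ve_{\bar k}\,w[k^m,\bar k^m]$, where in $w$ the cable is cut into two cables running to the wall.
\end{lemma}

\begin{proof}
Draw the cable as $m$ nested U-turns and apply (R7) to each, the outermost first. The two pieces are cables up to a half twist, which we may ignore by Lemma \ref{l.sym}(a). We obtain
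$$\sum_J\,(c_{\bar j_1}\cdots c_{\bar j_m})^{-1}\,w[J,J^*],\qquad J^*=(\bar j_m,\dots,\bar j_1).$$
Each piece still has a pure end, and $\inv J^*=\inv J$. So Lemma \ref{l.sym}(b) gives $w[J,J^*]=q^{2\inv J}w[K,K^*]$ for $K=J^\uparrow$. The coefficient in the sum depends only on $K$. By \eqref{e.Mac} only the words $k^m$ remain, and their coefficients are $c_{\bar k}^{-m}=\ve_{\bar k}$.
\end{proof}

\subsection{Transparency}

\begin{lemma}\label{l.transp}
Suppose a web contains a cable with two pure ends, and let $s$ be an edge that does not belong to the cable. The class of the web does not change when $s$ passes through the cable, or when an endpoint of $s$ moves along $N$ past an end of the cable.
\end{lemma}

\begin{proof}
Let $s$ end just south of the cable in $w$. Let $w'$ be obtained by continuing $s$ northwards, over the whole cable or under it, so that it ends just north of the cable. The assertion about endpoints is
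\begin{equation}\label{e.pass}
w'[i,j^m]=w[j^m,i].
\end{equation}

\emph{Step 1: $s$ and the cable have the same direction at the wall.} The $m$ new crossings have a common sign $\eta$. Resolve them by \eqref{e.T}, starting at the wall. Each crossing either moves the state $i$ one place south or leaves it in place. Once it is left in place, the $r$ remaining crossings see only the state $j$. Since $q^{\frac mn}=q^m=1$, we get
$$w'[i,j^m]=w[j^m,i]+\delta_{\eta j<\eta i}\,(q^\eta-q^{-\eta})\sum_{r=0}^{m-1}q^{\eta r}\,w[j^{m-1-r},i,j^r,j].$$
If $\eta j<\eta i$, Lemma \ref{l.sym}(b) gives $w[j^{m-1-r},i,j^r,j]=q^{\eta r}w[j^{m-1},i,j]$. The second term therefore contains the factor $(q^\eta-q^{-\eta})\sum_rq^{2\eta r}=q^{-\eta}(q^{2\eta m}-1)=0$.

\emph{Step 2: the directions are opposite.} In $w'$, push $s$ to the wall just south of the cable and cut it by (R7). Now $s$ ends south of the cable with state $\bar k$. A short arc straddles the cable, with state $i$ on the north and $k$ on the south. At its southern end it has the direction of the cable. By Step 1 we can pull this end across the cable, which leaves a trivial arc with states $[i,k]$. By (R6),
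$$w'[i,j^m]=\sum_kc_{\bar k}^{-1}\,\delta_{i,\bar k}\,c_i\;w[j^m,\bar k]=w[j^m,i].$$

\emph{Step 3: crossings.} Slide the crossing along the cable to one end, so that $s$ runs parallel to the wall, over or under the cable. Cut $s$ by (R7) just south of the cable. By \eqref{e.pass}, pull the northern of the two new endpoints across the cable, so that the crossing disappears. The result is the same whether $s$ was over or under.
\end{proof}

\subsection{The determinant}

\begin{lemma}[\cite{PW}]\label{l.det}
In $O_q(M_r)$ we have
$$\Delta(u_{ij}^m)=\sum_ku_{ik}^m\otimes u_{kj}^m,\qquad {\det}_q(u)^m=\sum_\sigma\sgn(\sigma)\,u_{1\sigma(1)}^m\cdots u_{r\sigma(r)}^m.$$
\end{lemma}

\begin{proof}
The elements $y_k=u_{ik}\otimes u_{kj}$ satisfy $y_ky_l=q^2y_ly_k$ for $k<l$. So $(\sum_ky_k)^m=\sum_ky_k^m$ by \eqref{e.Mac}, which is the first formula. The antipode axiom for $u_{11}^m$ in $O_q(GL_r)$ then reads $1=\sum_ku_{1k}^mS(u_{k1})^m$. Since $(-q)^m=-1$, this says
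$${\det}_q(u)^m=\sum_k(-1)^{k-1}u_{1k}^m\,{\det}_q(u^{1k})^m.$$
The entries of $u^{1k}$ satisfy the relations of $O_q(M_{r-1})$, so the second formula follows by induction on $r$.
\end{proof}

\section{Classical limit and Frobenius homomorphism}\label{s.main}

In this section we turn the lemmas on cables into an action of $\cA$ and deduce both theorems. Until Subsection \ref{ss.ker}, $(M,N)$ is essentially marked.

\subsection{An action of $\cA$ on $S_n(M,N,v)$}

For a stated arc $\alpha$ and a stated web $w$, isotope $w$ off $\alpha$ and put $F_\alpha(w)=\alpha^{(m)}\cup w$. A generic isotopy of $w$ meets $\alpha$ only in the two ways covered by Lemma \ref{l.transp}. Moreover, each skein relation can be confined to a small region missing $\alpha$. Hence $F_\alpha$ is a well-defined linear operator on $S_n(M,N,v)$. It depends only on the isotopy class of $\alpha$. These operators commute, because $F_\alpha F_\beta(w)=\alpha^{(m)}\cup\beta^{(m)}\cup w$ for disjoint representatives.

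\begin{proposition}\label{p.action}
$S_n(M,N,v)$ has an $\cA$-module structure such that $\Psi(l)\cdot w=l^{(m)}\cup w$ for every arc system $l$ and every stated web $w$ disjoint from it.
\end{proposition}

\begin{proof}
For an arc $\alpha$, let $Y_\alpha$ be the matrix of commuting operators with $(Y_\alpha)_{i\bar j}=\ve_iF_{\alpha_{ij}}$. Every morphism of $\Pi$ has the form $\tilde\alpha$, since every path is homotopic to an embedded one and a kink multiplies the lift by $\vartheta$. By \eqref{e.Psi}, it suffices to show that $X_{\tilde\alpha}\mapsto Y_\alpha$ is well defined and respects the relations of $\cA$.

Suppose $\alpha$ makes a U-turn beside the wall, heading north. Cutting there gives an arc $\gamma$ followed by an arc $\beta$, and $\tilde\alpha=\tilde\beta\tilde\gamma$. Lemma \ref{l.cut} says that $F_{\alpha_{ij}}=\sum_k\ve_{\bar k}F_{\beta_{ik}}F_{\gamma_{\bar kj}}$, that is,
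\begin{equation}\label{e.mult}
Y_\alpha=Y_\beta Y_\gamma.
\end{equation}

Next let $\alpha'$ differ from $\alpha$ by changing a self-crossing, or by moving its two endpoints past each other, inside a small ball $B$. Take a point of $\alpha$ between its two visits to $B$. Drag it to the wall, avoiding $B$, and cut both arcs there. Each piece visits $B$ only once. So $\gamma$ is isotopic to $\gamma'$ and $\beta$ is isotopic to $\beta'$, and \eqref{e.mult} gives $Y_\alpha=Y_{\alpha'}$.

Now suppose only that $\tilde\alpha=\tilde\alpha'$ in $\Pi$. Then $\alpha$ and $\alpha'$ are homotopic. By general position, isotopies and the two moves above turn $\alpha$ into $\alpha'$ with some number of added kinks. This number is even, because the moves preserve the lift and $\vartheta\ne1$. By Lemma \ref{l.sym}(a), $Y_\alpha=Y_{\alpha'}$.

Thus $Y$ is a function on $\Pi$. It is multiplicative by \eqref{e.mult}, since any two composable morphisms are represented by arcs $\gamma,\beta$ placed as above. Lemma \ref{l.det}, applied in a tubular neighbourhood of $\alpha$, gives $\det(F_{\alpha_{ij}})=1$. Hence $\det Y_\alpha=1$, as $\prod_i\ve_i$ equals the sign of $j\mapsto\bar j$. It follows that $Y$ sends identity morphisms to $I$. By Lemma \ref{l.sym}(a) it then sends $\vartheta$ to $d_nI$.
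\end{proof}

\subsection{The Frobenius homomorphism, and the case $m=1$}

\begin{proof}[Proof of Theorem \ref{t.frob}]
Put $\cF(x)=\Psi(x)\cdot\emptyset$, where $\emptyset$ is the empty web. Then $\cF(l)=l^{(m)}$ by Proposition \ref{p.action}. Uniqueness holds because arc systems span $S_n(M,N,1)$.
\end{proof}

\begin{corollary}\label{c.iso}
Disjoint union is a well-defined commutative product on $S_n(M,N,1)$, and $\Psi:S_n(M,N,1)\to\cA$ is an algebra isomorphism.
\end{corollary}

\begin{proof}
For $m=1$ the map $\cF$ is the identity. It factors through $\Psi$, so $\Psi$ is injective. By \eqref{e.Psi}, every monomial in the generators of $\cA$ is $\pm\Psi(l)$ for an arc system $l$, so $\Psi$ is surjective. Again by \eqref{e.Psi}, the product of $\cA$ corresponds to disjoint union.
\end{proof}

\subsection{The map $\Phi$ and its kernel}\label{ss.ker}

For components without markings we quote Sikora's theorem \cite{S1,S2}, transferred to the present sign conventions in \cite{LS} by means of a spin structure. It states that, for connected $M$, the space $S_n(M,\emptyset,1)$ is an algebra under disjoint union, isomorphic to the subalgebra of $\Gamma_n(M)$ generated by the traces of the matrices $X_\gamma$.

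\begin{proof}[Proof of Theorem \ref{t.classical}]
The last assertion is Corollary \ref{c.iso} together with \eqref{e.A}.

In general, let $\mathcal B$ be the tensor product of the algebras $\cA$ of the marked components and the algebras $\Gamma_n$ of the unmarked ones. The skein module of a disjoint union is the tensor product of those of its parts. So Corollary \ref{c.iso} and Sikora's theorem identify $S_n(M,N,1)$ with a subalgebra of $\mathcal B$. Complex representations are the algebra homomorphisms $\mathcal B\to\BC$. Let $\Phi(x)$ be the function that $x$ defines on them. By the definition of $R_n(M,N)$, this is an algebra homomorphism onto $R_n(M,N)$, and it kills nilpotents.

If $x$ is not nilpotent, divide $\mathcal B[x^{-1}]$ by a maximal ideal. The quotient is a field of at most countable dimension over $\BC$, hence is $\BC$. This gives a representation at which $\Phi(x)\neq0$.
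\end{proof}

On arcs, \eqref{e.Psi} agrees with the formula in \cite{W}, so $\Phi$ is the map constructed there.

\section{Splitting map, center and Unicity Theorem}\label{s.cons}

We finish by recovering the further properties of $\cF$ proved in \cite{W}. Nothing in this section was used above.

\subsection{Compatibility with the splitting map}

Let $D\subset M$ be a properly embedded disk missing the closure of $N$, and let $\beta\subset D$ be an oriented open interval. Cutting along $D$ and marking the two copies of $\beta$ gives $(M',N')$. The splitting map $\Theta:S_n(M,N,v)\to S_n(M',N',v)$ of \cite{LS} is defined as follows. Isotope a web so that it crosses $D$ at points of $\beta$, with framing along $\beta$. Then cut it, and sum over all ways of giving equal states to the two copies of each crossing point.

\begin{corollary}
If $(M,N)$ is essentially marked, then $\Theta\circ\cF=\cF\circ\Theta$.
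\end{corollary}

\begin{proof}
Let $\alpha_{ij}$ be an arc of an arc system, cut by $D$ into $r+1$ pieces. In the tubular neighbourhoods of these pieces, the state sum for $\alpha_{ij}^{(m)}$ is the image of
$$\Big(\sum_{k_1,\dots,k_r}u_{ik_1}\otimes\dots\otimes u_{k_rj}\Big)^m=\sum_{k_1,\dots,k_r}u_{ik_1}^m\otimes\dots\otimes u_{k_rj}^m.$$
The equality is the first formula of Lemma \ref{l.det}, iterated. The right side is what we get by splitting first and taking parallel copies afterwards.
\end{proof}

\subsection{Essentially bordered surfaces}

Let $\Sigma$ be an {\bf essentially bordered pb surface}. This is a compact oriented surface with finitely many points removed, at least one from each boundary circle, such that each component has nonempty boundary. Mark $\Sigma\times[-1,1]$ by one vertical interval over each boundary component of $\Sigma$. Its skein module $S_n(\Sigma,v)$ is an algebra under stacking. We quote three facts, valid for every nonzero value of the parameter.
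\begin{itemize}
\item[(i)] There are finitely many disjoint arcs, independent of $v$, whose tubular neighbourhoods induce a linear isomorphism $O_q(SL_n)^{\otimes r}\to S_n(\Sigma,v)$ \cite[Section 7]{LS}.
\item[(ii)] The lexicographically ordered monomials $\prod u_{ij}^{k_{ij}}$ with $\min_ik_{ii}=0$ form a basis of $O_q(SL_n)$ \cite{G,LY}.
\item[(iii)] $S_n(\Sigma,v)$ is a finitely generated algebra and a domain \cite[Theorem 6.1]{LY}.
\end{itemize}
Fact (i) was combined with the Frobenius map in \cite{W,KW}, and the finiteness argument below is that of \cite{W}.

\begin{corollary}
$\cF:S_n(\Sigma,1)\to S_n(\Sigma,v)$ is an injective algebra homomorphism with central image, and $S_n(\Sigma,v)$ is a finitely generated module over this image.
\end{corollary}

\begin{proof}
By Proposition \ref{p.action}, $\cF(x)y=\Psi(x)\cdot y=y\cF(x)$. So $\cF$ is multiplicative and its image is central. In the bases given by (i) and (ii), $\cF$ multiplies all exponents by $m$, so it is injective. The finitely many basis elements whose exponents are all less than $m$ generate $S_n(\Sigma,v)$ over the image.
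\end{proof}

With (iii), this shows that $S_n(\Sigma,v)$ is finitely generated as an algebra, prime, and finite over its center. That is, it is affine almost Azumaya, and the Unicity Theorem of Frohman, Kania-Bartoszynska and L\^e \cite{FKL} applies to it.

\end{document}
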